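# All Dimensionless Couplings of the Dirac–Fierz Equations and the Uniqueness of the N>4 Self-dual Yang–Mills Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all consistent Poincaré covariant couplings of the Dirac–Fierz equations which involve no dimensionful constant and no gauge invariance other than the Yang–Mills one. The fields may have arbitrary spins and both chiralities, and neither self-duality, supersymmetry nor an action is assumed. The couplings are encoded in two brackets and a cubic map, and consistency to all orders is equivalent to an explicit list of algebraic identities. Every non-negatively graded Lie superalgebra gives a solution. The $N$-extended self-dual systems of Devchand and Ogievetsky correspond to $\mathfrak g\otimes\Lambda(\mathbb C^N)$, and their recursively defined currents are obtained in closed form. For $N\ge5$, every $N$-supersymmetric system of this class splits into a self-dual, an anti-self-dual and a free part. If it contains only vector multiplets of one chirality, it is the system of Devchand and Ogievetsky.

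## 1. Introduction

**1.1** The Dirac–Fierz equations for massless fields of spin at least one are overdetermined, and most attempts to couple them impose new constraints on the fields [2]. Devchand and Ogievetsky [1] found a family of couplings which do not. They extended the self-dual Yang–Mills equations to $N$ supersymmetries for every $N$, obtaining fields of spin up to $(N-2)/2$ sourced by conserved currents.

Their currents are given explicitly up to spin two, and by a recursion thereafter. They suggested that these systems might be the only consistent couplings of the Dirac–Fierz equations, and that the $N=5$ theory is probably the only supersymmetric one coupling spin $\frac32$ to a vector field without spin two. They also stated that the $N>4$ systems have no non-self-dual counterparts.

In this paper we classify all systems sharing the two features emphasised in [1]: the couplings are dimensionless, and there is only Yang–Mills gauge invariance. Within this class the classification decides all three uniqueness questions.

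**1.2** We work on complexified flat space. Greek letters denote undotted spinor indices and $a,b,c,d$ dotted ones. We put $\epsilon_{12}=\epsilon^{12}=1$ and $y_a=\epsilon_{ab}y^b$, and write $u\wedge v=\epsilon^{\alpha\beta}u_\alpha v_\beta$, with the same conventions for the other type of index. For a potential $A$ with values in a gauge algebra $\mathfrak g$,

$$[\nabla_{\alpha a},\nabla_{\beta b}]=\epsilon_{ab}f_{\alpha\beta}+\epsilon_{\alpha\beta}F_{ab},\qquad \Box=\tfrac12\epsilon^{\alpha\beta}\epsilon^{ab}\nabla_{\alpha a}\nabla_{\beta b}. \tag{1}$$

Self-duality is the condition $F=0$.

Let $V=\bigoplus_{k\in\mathbb Z}V_k$ be a finite-dimensional graded $\mathfrak g$-module. The field $\phi_k$ takes values in $V_k$. It is a symmetric spinor with $k-2$ dotted indices if $k\ge2$, and with $2-k$ undotted indices if $k\le2$. We contract these indices with commuting spinors $y^a$ or $z^\alpha$, and treat $F$ and $f$ in the same way. The fields of spin at most one are

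$$\rho=\phi_0,\quad\lambda=\phi_1,\quad W=\phi_2,\quad\chi=\phi_3,\quad g=\phi_4 .$$

As in [1], a field of spin $s$ has mass dimension $1+s$.

The statistics are arbitrary. To suppress signs, all vectors are taken to be even elements of $V$ tensored with an auxiliary Grassmann algebra. Antisymmetry and the Jacobi identity therefore stand for their graded versions.

With $\partial_a=\partial/\partial y^a$, define

$$D_\alpha=y^a\nabla_{\alpha a},\qquad E_\alpha=\epsilon^{ab}\nabla_{\alpha a}\partial_b . \tag{2}$$

On polynomials of degree $m$ in $y$, put $\hat D=D/(m+1)$ and $\hat E=E/(m+1)$. For $k\ge3$, $E_\alpha\phi_k$ is the left-hand side of the Dirac–Fierz equation. The *mirror image* of a formula is obtained by exchanging the two types of index and replacing $k$ by $4-k$.

By a *system* we mean a set of gauge covariant and Poincaré covariant equations, homogeneous in dimension, of the following form.

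- The curvature equals a polynomial in the fields and their covariant derivatives.
- The Dirac–Fierz operator applied to each $\phi_k$, or $\Box$ applied to $W$, equals such a polynomial without constant or linear terms.

Ordinary Yang–Mills–Yukawa theories, written in first-order form, are systems in this sense.

A system is *consistent* if the totally symmetrised covariant derivatives of the fields, of all orders including zero, can be prescribed arbitrarily at a point and extended to a formal power series solution. These derivatives are the data of the free equations, so this says that the interaction removes no degree of freedom. It is Penrose's notion of an exact set of fields [3].

**1.3** Put

$$B^1_\alpha=\lambda_\alpha,\qquad B^p_\alpha=\hat D_\alpha\phi_p\ \ (p\ge2),\qquad B=\sum_{p\ge1}B^p,\qquad\Phi=\sum_{q\ge2}\phi_q. \tag{3}$$

We shall see that every system has the form

$$f=\bar\kappa(\rho),\qquad F=\kappa(g), \tag{4a}$$

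$$\hat E_\alpha\phi_k=J_{k\alpha}:=\sum_{\substack{p+q=k\\ p\ge1,\ q\ge2}}[B^p_\alpha,\phi_q]\qquad(k\ge3), \tag{4b}$$

$$\Box W=\tfrac12[\lambda\wedge\lambda]+\tfrac12[\chi\wedge\chi]'+U(W), \tag{4c}$$

together with the mirror image of (4b), with a second bracket $[\,,]'$, for $k\le1$. Here $\bar\kappa:V_0\to\mathfrak g$ and $\kappa:V_4\to\mathfrak g$ are linear, $U:V_2\to V_2$ is cubic, and

$$[V_p,V_q]\subset V_{p+q},\qquad [V_p,V_q]'\subset V_{p+q-4}.$$

All these maps are $\mathfrak g$-equivariant.

The first bracket is so far defined for $p\ge1$, $q\ge2$, and is antisymmetric on $V_1\times V_1$. We extend it to all of $V$ as follows. It vanishes if an argument has negative degree. For $u\in V_0$ and $v$ of non-negative degree, $[u,v]=\bar\kappa(u)v$. The remaining cases are fixed by antisymmetry.

The second bracket is extended by the mirror rules. Thus it vanishes if an argument has degree above 4, and $[u,v]'=\kappa(u)v$ for $u\in V_4$ and $v$ of degree at most 4. We also need

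$$T_1=2[\chi,W]',\qquad T_2=\tfrac12[g,W]',\qquad T_3=\tfrac16[g,\chi]'. \tag{5}$$

Our main result is the following.

**A.** *The system (4) is consistent if and only if conditions (I)–(IV), their mirror images, and (V) hold.*

*(I) The bracket $[\,,]$ is antisymmetric and satisfies the Jacobi identity, except possibly on $V_1\times V_1\times V_1$.*

*(II) $\kappa(V_4)$ acts trivially on $V_k$ for $k\ge5$.*

*(III) For $w\in V_2$, $\xi,\xi'\in V_3$ and $u\in V_4$,*

$$\begin{aligned}
&\text{(a)}\quad [[\xi,\xi']',w]+[[\xi,w]',\xi']-[[\xi',w]',\xi]=0,\\
&\text{(b)}\quad [[\xi,\xi']',\xi]=0,\\
&\text{(c)}\quad 4\,[[\xi,w]',u]=3\,[[u,\xi]',w],\\
&\text{(d)}\quad [[V_p,V_q]',V_r]=0\quad\text{if}\quad p,q,r\ge2,\ \ p+q\ge5,\ \ p+q+r\ge10 .
\end{aligned}$$

*(IV) For each $k\ge4$, with the fields replaced by arbitrary vectors in the corresponding spaces $V_q$,*

$$[U(W),\phi_{k-2}]=\sum_{r=1}^{3}\ \sum_{\substack{t+q=k-r\\ t,q\ge2}}\frac{r}{r+t-2}\,[[T_r,\phi_t],\phi_q].$$

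*(V) For $\ell\in V_1$, $w,w'\in V_2$ and $\xi\in V_3$, we have $\kappa[\ell,\xi]=\bar\kappa[\xi,\ell]'$ and $\kappa[w,w']=\bar\kappa[w,w']'$.*

**1.4** Let $L=\bigoplus_{k\ge0}L_k$ be a graded Lie superalgebra. Take $V=L$, $\mathfrak g=L_0$ and $\bar\kappa=1$, and set $\kappa$, $[\,,]'$ and $U$ to zero. Then (4) becomes

$$F=0,\qquad D\wedge\lambda=0,\qquad\Box W=\tfrac12[\lambda\wedge\lambda],\qquad\hat E_\alpha\Phi=[B_\alpha,\Phi]. \tag{6}$$

We call this system $S(L)$. Let $\Lambda_N$ be the Grassmann algebra on $N$ generators of degree one.

**B.** *Every $S(L)$ is consistent. The $N$-extended system of [1] is $S(\mathfrak g\otimes\Lambda_N)$. For every non-negatively graded Lie superalgebra $\mathfrak h$, the system $S(\mathfrak h\otimes\Lambda_N)$ has $N$ supersymmetries.*

In particular the recursion of [1] is solved for all spins. In terms of $\Psi_k=k!\,\phi_k/(k-1)$, the last equation in (6) reads

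$$E_\alpha\Psi_k=k(k-2)[\lambda_\alpha,\Psi_{k-1}]+\sum_{p=2}^{k-2}\binom kp(k-p-1)\,[D_\alpha\Psi_p,\Psi_{k-p}]. \tag{7}$$

We call a system *$N$-supersymmetric* if it is invariant under transformations $Q^i_\alpha$ and $\bar Q_{ia}$, $i=1,\dots,N$, with two properties. They are gauge and Lorentz covariant polynomial transformations of dimension $\frac12$. Their linearisations obey the $N$-extended supersymmetry algebra without central charges.

In the next statement we identify systems having the same $V$, the same two brackets and the same $U$. They differ only by potentials which are pure gauge or act on no field.

**C.** *For $N\ge5$, every consistent $N$-supersymmetric system is a direct sum of three parts which do not interact: a system $S(\mathfrak h\otimes\Lambda_N)$, the mirror image of a system $S(\mathfrak h'\otimes\Lambda_N)$, and free supermultiplets. If its fields are those of the vector multiplets of [1], it is the system of [1].*

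**1.5** The closest earlier work is of three kinds.

Siegel [4] observed that the light-cone form of super self-duality is independent of $N$. Devchand and Lechtenfeld [5] obtained a bosonic analogue of the tower of [1] from self-duality on a space with an extra commuting spinor coordinate. We use their idea in section 5. Bilinear conserved currents of *free* fields of all spins are also well known [6].

For interactions of a single chirality, Ponomarev [7] showed that light-cone consistency is governed by a Lie algebra (see also [8]). Serrani [9] classified the resulting one- and two-derivative theories of integer helicities. Covariant actions exist for particular algebras [10], and the light-cone results have been extended to (anti-)de Sitter space for bosons [11]. The first assertion of B is a covariant counterpart of this work, and is also what the twistor correspondence suggests. We do not claim the role of Lie algebras in self-dual theories as new.

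For interactions of both chiralities, a particular higher-spin Yang–Mills theory was proposed in [12]. The general light-cone problem has been analysed at quartic order in [13], where the list of quartic vertices is conjectural and higher orders are left open.

These higher-spin works allow higher-spin gauge potentials, and in part higher-derivative vertices, which we exclude. Within our class, A gives necessary and sufficient conditions to all orders. It covers both chiralities, fermions, arbitrary gauge algebras and representations, and equations with no Lagrangian. To our knowledge A, C and the general formula (7) are new.

**1.6** In section 2 we derive the form (4). In section 3 we compute the divergence of the currents and show that the conditions in A are necessary. Their sufficiency is proved in section 4. Sections 5 and 6 contain the proofs of B and C.

## 2. The general form of the equations of motion

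Assign to a quantity of dimension $\Delta$ and Lorentz spin $(j,\bar\jmath)$ the twist $\tau=\Delta-j-\bar\jmath$. Each field has twist one. A derivative whose indices are symmetrised with the others leaves the twist unchanged, and each contraction with $\epsilon$ raises it by one. An irreducible component of a monomial therefore has

$$\tau=(\text{number of fields})+(\text{number of contractions}). \tag{8}$$

The curvatures have $\tau=1$. They are therefore linear in the fields, and their spins give (4a).

The expression $E_\alpha\phi_k$ has $\tau=2$. Its source is thus a product of exactly two fields with no contraction. The source has one undotted index, so one factor is $\lambda$ or $D\phi_p$, and the other is $\phi_q$ with $q\ge2$. Counting dotted indices gives $p+q=k$. This is (4b), with the numerical coefficients absorbed in the bracket. At this stage the maps on $V_p\times V_q$ and $V_q\times V_p$ are unrelated for $p,q\ge2$.

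The scalar $\Box W$ has $\tau=3$. Its source consists of $WWW$ and the contracted products $\lambda\lambda$ and $\chi\chi$, which is (4c).

Finally, a covariant field redefinition has $\tau=1$ and is therefore linear. No coupling in (4) can be removed by a nonlinear redefinition.

## 3. The divergence of the currents and the consistency conditions

Write $\{u,v\}=\epsilon^{ab}\partial_au\,\partial_bv$. The product here is the gauge action if $u=F$, and the bracket $[\,,]$ if $u$ and $v$ take values in $V$. We write $\{u,v\}'$ when the second bracket is meant.

Equation (1) gives

$$\epsilon^{\alpha\beta}\nabla_{\alpha a}\nabla_{\beta b}=\epsilon_{ab}\Box+F_{ab}. \tag{9}$$

On polynomials of degree $m$ it follows that

$$\begin{aligned}
D\wedge D&=F, & E\wedge E&=\epsilon^{ab}\epsilon^{cd}F_{ac}\,\partial_b\partial_d,\\
E\wedge D&=(m+2)\Box+\tfrac12\{F,\cdot\}, & D\wedge E&=-m\Box+\tfrac12\{F,\cdot\}.
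\end{aligned}\tag{10}$$

Euler's identity gives

$$\nabla_{\alpha a}u=\partial_a\hat D_\alpha u+y_a\hat E_\alpha u. \tag{11}$$

Insert (11) in the cross terms of $E[u,v]$ and use $\epsilon^{ab}y_a\partial_b=y^b\partial_b$. For $u$ and $v$ of degrees $m$ and $n$ this yields

$$\hat E[u,v]=[\hat Eu,v]+[u,\hat Ev]+\frac{\{\hat Du,v\}-\{u,\hat Dv\}}{m+n+1}. \tag{12}$$

Now apply $\hat E\wedge$ to (4b), for $k\ge4$. Put $T_p=\frac1pD\wedge B^p$ and $J_2=0$. By (12), every solution satisfies

$$\hat E\wedge\hat E\phi_k=\sum_{\substack{p+q=k\\p\ge1,\ q\ge2}}\Big([\hat E\wedge B^p,\phi_q]-[B^p\wedge J_q]+\frac{\{T_p,\phi_q\}+\{B^p\wedge B^q\}}{k-2}\Big). \tag{13}$$

The equation for $\lambda$ gives $T_1=2[\chi,W]'$. For $p\ge2$, (10) gives $T_p=F\phi_p/(p(p-1))$. Further, $\hat E\wedge B^1=0$ and $\hat E\wedge B^2=\Box W$. For $p\ge3$, eliminating $\Box$ from the last two identities in (10) gives

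$$\hat E\wedge B^p=\frac{\{F,\phi_p\}}{p(p-2)}-\frac{D\wedge J_p}{p-2},\qquad
D\wedge J_p=\sum_{\substack{r+t=p\\ r\ge1,\ t\ge2}}\big(r[T_r,\phi_t]-(t-1)[B^r\wedge B^t]\big). \tag{14}$$

After these substitutions, (13) is a polynomial relation among the $\phi_q$ and $B^p$ at one point. These are symmetrised derivatives, so in a consistent system the relation holds identically. Each type of monomial must then cancel separately.

*Bilinear terms.* There are two: the left-hand side of (13), and $\sum\{B^p\wedge B^q\}$.

By (10), the first is the double contraction of $\kappa(g)$ with $\phi_k$. For $k\ge5$ it vanishes exactly when (II) holds. For $k=4$ it vanishes exactly when $\kappa(u)u'+\kappa(u')u=0$, that is, when $[\,,]'$ is antisymmetric on $V_4\times V_4$.

In the second, take $B^p_1=u\,(y^1)^{p-1}$ and $B^q_2=v\,(y^2)^{q-1}$ with $p,q\ge2$, and all other components zero. The result is a non-zero multiple of $[u,v]+[v,u]$. Conversely, the sum vanishes if the bracket is antisymmetric.

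Together with their mirror images, these conditions say that both brackets are antisymmetric and that (II) and its mirror image hold. We assume this from now on. Then $T_p=0$ for $p\ge4$, and the other $T_p$ are given by (5).

The expression $[B^r\wedge B^t]$ is now symmetric in $r$ and $t$, so the weight $t-1$ in (14) may be replaced by its average $(p-2)/2$. For all $p\ge1$ we obtain

$$\hat E\wedge B^p=\tfrac12\sum_{r+t=p}[B^r\wedge B^t]+R_p+\delta_{p2}\,U(W)-\sum_{\substack{r+t=p\\ r\ge1,\ t\ge2}}\frac r{p-2}[T_r,\phi_t], \tag{15}$$

where the last sum is empty for $p\le2$, and the only non-zero $R_p$ are

$$R_2=\tfrac12\{\chi,\chi\}',\qquad R_3=\tfrac13\{g,\chi\}',\qquad R_4=\tfrac18\{g,g\}'. \tag{16}$$

Three types of term remain in (13).

*Terms $BB\phi$.* Summed over $k$, these are

$$[[B_1,B_2],\Phi]-[B_1,[B_2,\Phi]]+[B_2,[B_1,\Phi]], \tag{17}$$

where the subscripts are spinor indices. Since $B_1$, $B_2$ and $\Phi$ are independent, (17) vanishes exactly when the Jacobi identity holds for positive degrees not all equal to one. If one degree is zero, the Jacobi identity follows from equivariance. This gives (I).

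*Terms $\phi\phi\phi\phi$.* These come from the last two terms in (15) and contain no $y$-derivative. Their vanishing is (IV).

*Terms $\phi\phi\phi$.* These are

$$C_k=\sum_{p+q=k}\Big([R_p,\phi_q]+\frac{\{T_p,\phi_q\}}{k-2}\Big). \tag{18}$$

We show that all $C_k$ vanish if and only if (III) holds.

Let $u\in V_4$, and let $v,v'$ have degrees at least 2 and total degree at least 5. Then $\kappa(u)[v,v']=0$ by (II), and equivariance gives

$$[[u,v]',v']=[[u,v']',v]. \tag{19}$$

We sort (18) by the degrees of the three fields, whose sum is $k+4$. Below, $P$ is a linear polynomial in $y$, and $Q,Q'$ are quadratic ones.

- **(2,2,3) and (2,2,4).** There is no contribution, since $\{T_p,W\}=0$.

- **(2,3,3) and (3,3,3).** With $\chi=\xi y^1+\xi'y^2$, the contributions $[R_2,W]+\frac12\{T_1,\chi\}$ and $[R_2,\chi]$ give (IIIa) and (IIIb).

- **(2,3,4).** With $W=w$, $\chi=\xi P$ and $g=uQ$, the contribution is
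$$\tfrac13\{Q,P\}\big([[u,\xi]',w]-2[[\xi,w]',u]+\tfrac12[[u,w]',\xi]\big).$$
By (19), its vanishing is (IIIc).

- **(2,4,4).** With $g=uQ+u'Q'$, (19) reduces $[R_4,W]+\frac14\{T_2,g\}$ to $\frac12\{Q,Q'\}[[u,u']',w]$. Hence $[[u,u']',w]=[[u,w]',u']=0$.

- **(3,3,4).** The contribution is $[R_2,g]+[R_3,\chi]+\frac14\{T_3,\chi\}$. For $\chi=\xi P$ and $g=uQ$ it equals $\frac38P\{Q,P\}[[u,\xi]',\xi]$. By (19) and polarisation, $[[u,\xi]',\xi']=0$. The remaining term then gives $[[\xi,\xi']',u]=0$.

- **(3,4,4).** Take $g=u(y^1)^2+u'(y^2)^2$ and $\chi=\xi y^1$. By (19), $[R_3,g]+[R_4,\chi]+\frac15\{T_3,g\}$ equals
$$\big(\tfrac23+1+\tfrac13\big)(y^1)^2y^2\,[[u,u']',\xi].$$
Hence $[[u,u']',\xi]=[[u,\xi]',u']=0$.

- **(4,4,4).** The expression $[[u,u']',u'']$ is antisymmetric in its first two arguments and, by (19), symmetric in its last two. It therefore vanishes.

- **One degree $r\ge5$.** The field $\phi_r$ must be the outer argument. If the inner bracket contains $g$, the term vanishes by (19) and (II). The other terms are $\{T_1,\phi_r\}$ and $[R_2,\phi_r]$. They vanish exactly when $[[V_3,V_2]',V_r]$ and $[[V_3,V_3]',V_r]$ do.

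The last five cases together give (IIId). Conversely, (IIId) makes every term of $C_k$ vanish for $k\ge6$.

It remains to impose the Bianchi identity, which by (1) reads

$$\epsilon^{ab}\nabla_{\alpha a}F_{bc}=\epsilon^{\beta\gamma}\nabla_{\beta c}f_{\gamma\alpha}.$$

Contract with $z^\alpha y^c$, use (4), and write $\nabla=z^\alpha y^a\nabla_{\alpha a}$. The result is

$$\kappa\big([\lambda,\chi]+[\nabla W,W]\big)=\bar\kappa\big([\chi,\lambda]'+[\nabla W,W]'\big). \tag{20}$$

This holds identically if and only if (V) does.

We have shown that the conditions in A are necessary. We have also shown that they make (13), its mirror image and (20) hold in virtue of the equations of motion.

## 4. The equivalence between the algebraic conditions and consistency

Assume the conditions in A. For arbitrary fields, let $e_k$ be the difference of the two sides of the equation for $\phi_k$. Let $e_A$ be the two-form given by the differences in (4a).

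In reducing (13), the equations of motion were used only inside products with another field. The same calculation off shell therefore shows that, for $k\ge4$, $\hat E\wedge e_k$ is a sum of products of fields with the $e$'s, both possibly differentiated. The mirror statement holds for $k\le0$. By (V), the covariant exterior derivative of $e_A$ is a linear combination of $\kappa e_4$ and $\bar\kappa e_0$.

Give the $r$-th Taylor coefficients of a quantity of dimension $\Delta$ the weight $\Delta+r$. Every field, including $A$, has dimension at least one. Hence a nonlinear term of weight $\nu$ involves only coefficients of weight less than $\nu$.

We construct a solution by induction on $\nu$. Suppose that all the $e$'s vanish, and that the symmetrised derivatives have their prescribed values, in weights below $\nu$. Choose the coefficients of weight $\nu$ provisionally, and let $\mathring E$ denote $E$ with $A=0$. By the off-shell identities, the part of $e_k$ of weight $\nu$ satisfies

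$$\mathring E\wedge e_k=0\qquad(k\ge3),$$

the case $k=3$ being trivial.

The operators $\mathring E_1$ and $\mathring E_2$ have constant coefficients in $(x,y)$. Their symbols are two distinct irreducible quadratic polynomials, and so are coprime. The Koszul complex of the symbols is therefore exact at its middle term, and so is its graded dual. Thus every polynomial solution of $\mathring E\wedge e=0$ has the form $e_\alpha=\mathring E_\alpha u$.

We can consequently remove the weight $\nu$ part of $e_k$ by changing $\phi_k$ in weight $\nu$. The mirror argument applies for $k\le1$. For $k=2$ we use the surjectivity of the free wave operator on polynomials.

Next, a Taylor term of $\phi_k$ which is totally symmetric in both types of index solves the free equation. By adding such a term we give the symmetrised derivative of weight $\nu$ its prescribed value, without changing any $e_k$ in that weight.

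Finally, $e_4$ and $e_0$ now vanish in weight $\nu$, so the weight $\nu$ part of $e_A$ is closed. By the Poincaré lemma it is removed by changing $A$ in weight $\nu$. This affects the $e_k$ and the symmetrised derivatives only in higher weights.

The induction is complete, and A is proved. $\square$

## 5. The self-dual systems and the closed form of the supersymmetric currents

For $S(L)$, condition (I) holds by definition. All the other conditions, and all the mirror conditions, are trivially satisfied. Hence $S(L)$ is consistent.

We use the following results of [1]. On chiral superspace, consider the constraints

$$\{\nabla_{ia},\nabla_{jb}\}=2\epsilon_{ab}W_{ij},\qquad[\nabla_{ia},\nabla_{\beta b}]=\epsilon_{ab}\lambda_{i\beta},\qquad[\nabla_{\alpha a},\nabla_{\beta b}]=\epsilon_{ab}f_{\alpha\beta}, \tag{21}$$

where the braces denote an anticommutator. Up to gauge transformations, these constraints are equivalent to the component equations of [1]. The component fields are the leading terms of $A$, $\lambda_i$, $W_{ij}$ and the symmetrised spinor derivatives of $W_{ij}$. They are antisymmetric in their internal indices, and their currents are conserved. The equations are invariant under $N$-extended supersymmetry.

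The formulae of [1] for the equations and transformations are $GL(N)$ covariant. Their derivation uses only the Jacobi identity of the gauge algebra, which may therefore be a Lie superalgebra.

Let $\theta^i$ generate $\Lambda_N$, and put

$$X_a=\theta^i\nabla_{ia},\qquad X=y^aX_a,\qquad\lambda_\beta=\theta^i\lambda_{i\beta},\qquad w=-2\theta^i\theta^jW_{ij}.$$

The $X_a$ are even, and they obey the constraints of [5]:

$$[X_a,X_b]=\epsilon_{ab}w,\qquad[X_a,\nabla_{\beta b}]=\epsilon_{ab}\lambda_\beta .$$

It follows that

$$[X,X_b]=-y_bw,\qquad[X,\nabla_{\beta b}]=-y_b\lambda_\beta,\qquad[X,D_\beta]=0,\qquad[X,\lambda_\beta]=D_\beta w. \tag{22}$$

The last relation is the Jacobi identity for $X$, $X_b$ and $D_\beta$.

Define $\Psi_k=(\mathrm{ad}X)^{k-2}w$ and $\phi_k=(k-1)\Psi_k/k!$. Up to constant factors, the leading terms of the $\Psi_k$ are the fields of [1] contracted with $y$'s and $\theta$'s. Since $X$ is nilpotent, (22) gives the finite expansions

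$$e^X(\partial_b+X_b)e^{-X}=\partial_b-y_b\Phi,\qquad e^X\nabla_{\alpha a}e^{-X}=\nabla_{\alpha a}-y_aB_\alpha . \tag{23}$$

In the first of these, the coefficient of $-y_b\Psi_k$ is $\frac1{(k-1)!}-\frac1{k!}=\frac{k-1}{k!}$. In the second, the coefficient of $-y_aD_\alpha\Psi_k$ is $1/k!$, in agreement with (3).

The commutators of the operators $\partial_b+X_b$ and $\nabla_{\alpha a}$ have no part symmetric in the dotted indices. The same is therefore true of the conjugated operators (23). This gives

$$\nabla_{\alpha a}\Phi-\partial_aB_\alpha=y_a[B_\alpha,\Phi],\qquad
\epsilon^{\alpha\beta}\nabla_{\alpha a}B_\beta=\tfrac12y_a[B\wedge B].$$

By (11), the first equation is $\hat E\Phi=[B,\Phi]$. In degrees one and two, the second gives the equations for $\lambda$ and $W$ in (6).

Thus every solution of the equations of [1] solves $S(\mathfrak g\otimes\Lambda_N)$. Those equations form a system in our sense. They are consistent by the argument of section 4, since their currents are conserved. Their sources are therefore polynomials in freely prescribable data, and must coincide with those of (6). This proves the second assertion of B, and with it (7).

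As a check, the binomial coefficient in (7) counts the terms of the internal antisymmetrisation. The remaining weights $k-p-1$ are in the ratios $2:1$ for $k=5$ and $3:2:1$ for $k=6$. These agree with the spin $\frac32$ and spin 2 currents displayed in [1].

Now let $\mathfrak h=\bigoplus_{j=0}^M\mathfrak h_j$. Consider the system of [1] with $N+M$ supersymmetries and gauge superalgebra $\mathfrak h\otimes\Lambda(\xi_1,\dots,\xi_M)$. It has two further symmetries:

- $GL(M)$, acting dually on the $\xi_m$ and the $\theta^{N+m}$;
- $GL(1)$, acting with weight $j$ on $\mathfrak h_j$ and weight $-1$ on each $\xi_m$.

Both commute with the first $N$ supersymmetries, so these supersymmetries preserve the set of invariant fields. By Schur's lemma, the $GL(M)$ invariants in the variables $\xi_m$ and $\theta^{N+m}$ are spanned by the powers of $\omega=\sum_m\xi_m\theta^{N+m}$. The invariant fields therefore take values in

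$$\bigoplus_j\mathfrak h_j\,\omega^j\otimes\Lambda_N\ \cong\ \mathfrak h\otimes\Lambda_N .$$

Their equations are $S(\mathfrak h\otimes\Lambda_N)$. This completes the proof of B. $\square$

## 6. The systems with more than four supersymmetries

Consider a consistent $N$-supersymmetric system. We write the parameters of $Q$ and $\bar Q$ as commuting spinors $\eta^\alpha$ and $\zeta^a$, absorbing the odd constants into linear maps $\theta:V_k\to V_{k+1}$ and $\sigma:V_k\to V_{k-1}$.

The twist rule (8) fixes the form of the transformations. For $k\ge2$,

$$Q:\quad\delta\phi_k=(k-1)\,\theta\,\eta^\alpha B^{k-1}_\alpha,\qquad
\delta\lambda_\alpha=\theta\rho_{\alpha\beta}\eta^\beta+\eta_\alpha P(W), \tag{24}$$

$$\bar Q:\quad\delta\phi_k=\tfrac1k\,\zeta^a\partial_a\,\sigma\phi_{k+1}+\zeta^ay_a\,\Xi_k,\qquad
\delta\lambda_\alpha=\sigma\,\zeta^a\nabla_{\alpha a}W. \tag{25}$$

Here $P$ is quadratic, $\Xi_2=0$, and $\Xi_k$ is a sum of bilinear terms $\phi_p\phi_q$ with $p,q\ge2$ and $p+q=k+1$. Terms of twist two containing a contraction have been eliminated by the equations of motion. The remaining fields transform by the mirror formulae, with maps which in each degree are non-zero multiples of $\sigma$ and $\theta$.

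We normalise $\theta$ and $\sigma$ in all degrees on free plane waves of momentum $\pi_\alpha\tilde\pi_a$. Write their amplitudes as

$$\phi_k=(k-1)v_k(\tilde\pi\cdot y)^{k-2}\quad(k\ge2),\qquad \phi_k=v_k(\pi\cdot z)^{2-k}\quad(k\le2).$$

We require $Q$ and $\bar Q$ to act on $v$ as $(\eta\cdot\pi)\theta$ and $(\zeta\cdot\tilde\pi)\sigma$, which agrees with (24) and (25).

By (8), $\delta A_{\alpha a}$ is $\eta_\alpha$ times a linear function of $\chi_a$ under $Q$, and $\zeta_a$ times a linear function of $\lambda_\alpha$ under $\bar Q$. Varying $f=\bar\kappa(\rho)$ fixes the latter as $\delta A_{\alpha a}=-\zeta_a\bar\kappa(\sigma\lambda_\alpha)$.

The supersymmetry algebra says that the odd maps $\theta^i$ and $\sigma_i$ satisfy the canonical anticommutation relations. Hence, as a graded module,

$$V=H\otimes\Lambda_N,\qquad H=\bigcap_i\ker\sigma_i=\bigoplus_jH_j,$$

with $\theta^i$ acting by multiplication and $\sigma_i$ by differentiation. The essential step is the following.

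*For all $u,v\in V$,*

$$\theta[u,v]=[\theta u,v],\qquad\qquad\sigma[u,v]=[\sigma u,v]+[u,\sigma v]. \tag{26a,b}$$

*Proof.* Let $(p,q)$ be the degrees of $(u,v)$. We vary the equations of motion and compare independent monomials in symmetrised derivatives.

Consider (26a) first. It is trivial for $q<0$ or $p<-1$, and it follows from equivariance for $q=0$, $p\ge0$. Under $Q$ we have $\eta^\alpha\delta A_{\alpha a}=0$. At $z=\eta$ this gives $\delta f=0$, while $\delta\rho=\theta\phi_{-1}$. Thus $\bar\kappa\theta=0$ on $V_{-1}$, which settles $p=-1$.

Next, contract every undotted index with $\eta$. Then $\delta$ commutes with $D$ and $E$. On polynomials of degree $m$, (1) gives $ED-DE=(m+1)f$. Hence $EB^p=DJ_p+[\rho,\phi_p]$ for $p\ge2$, and the variation of (4b), summed over $k$, is

$$\theta[\rho+DB,\Phi]+\sum_{p,q\ge1}(q-1)\,\theta[B^p,B^q]
=[\theta(\rho+DB),\Phi]+\sum_{p,q\ge1}q\,[B^p,\theta B^q]. \tag{27}$$

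The terms containing $\Phi$ give (26a) for $p\ge0$, $q\ge2$. For $u\in V_1$ and $v\in V_q$ with $q\ge2$, the other terms give

$$(q-1)\theta[u,v]=q[u,\theta v]+[v,\theta u].$$

The last term is already known to equal $-\theta[u,v]$. Hence $[u,\theta v]=\theta[u,v]$, which is (26a) in degrees $(q,1)$.

Two cases remain. The variation of the $\chi$ equation, with its index left free, gives

$$\eta_\alpha\,\theta\Box W+\eta^\beta\theta[\rho_{\alpha\beta},W]+(\chi\chi\text{ terms})
=[\eta^\beta\theta\rho_{\alpha\beta}+\eta_\alpha P,W]+\eta^\beta[\lambda_\alpha,\theta\lambda_\beta]. \tag{28}$$

By (4c), its $\lambda\lambda$ terms give $\theta[\lambda_1,\lambda_2]=[\lambda_1,\theta\lambda_2]$. This is the case $(1,1)$.

In the variation of (4c), the mirror image of (10) evaluates $\Box\lambda$. The $\rho\lambda$ terms are

$$\epsilon^{\alpha\beta}\eta^\gamma\,\theta[\rho_{\alpha\gamma},\lambda_\beta]=\epsilon^{\alpha\beta}\eta^\gamma\,[\theta\rho_{\alpha\gamma},\lambda_\beta].$$

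This is the case $(0,1)$, and (26a) is proved.

Now consider (26b). If one degree is zero or negative, it follows from the definition of the bracket, equivariance and the mirror image of (II).

Vary (4b) under $\bar Q$ and then put $\zeta=y$. In the right-hand side, $\delta B^p$ becomes $\sigma B^{p+1}$, and $\delta\phi_q$ becomes $\frac{q-1}q\sigma\phi_{q+1}$. In the left-hand side, $E_\alpha(\zeta^ay_a\Xi_k)$ becomes $D_\alpha\Xi_k$. We obtain

$$\begin{aligned}
&(k-2)\big(\sigma J_{k+1}-[\sigma\lambda,\phi_k]\big)+D\Xi_k\\
&\qquad=(k-1)\Big(\sum_{p,q\ge2}[\sigma B^p,\phi_q]+\sum_{p\ge1,\,q\ge2}\frac{q-2}{q-1}[B^p,\sigma\phi_q]\Big),
\end{aligned}\tag{29}$$

where $p+q=k+1$ in both sums. The terms containing $\lambda$ give (26b) in degrees $(1,k)$ for $k\ge3$.

For $p,q\ge2$, let $\Xi(u,v)$ be the symmetric bilinear form associated with $\Xi_k$. The coefficient of $B^p\phi_q$ gives

$$(k-2)\sigma[u,v]+(p-1)\Xi(u,v)=(k-1)\Big([\sigma u,v]+\frac{q-2}{q-1}[u,\sigma v]\Big). \tag{30}$$

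Multiply this by $q-1$, and subtract $p-1$ times the same equation with $(u,p)$ and $(v,q)$ exchanged. The form $\Xi$ cancels, leaving $(k-1)(k-2)$ times (26b).

Again two cases remain. By (9), the $\lambda\lambda$ terms in the variation of the $\lambda$ equation are

$$\zeta_a\big(\tfrac12\sigma[\lambda\wedge\lambda]-[\sigma\lambda\wedge\lambda]\big)=0,$$

which is the case $(1,1)$. By (10), the $\lambda\nabla W$ terms in the variation of (4c) are, at $y=\zeta$,

$$\sigma[\lambda\wedge DW]-[\sigma\lambda\wedge DW]=[\lambda\wedge\sigma DW],$$

which is the case $(1,2)$. $\square$

We can now prove C. The multiplet $H_j\otimes\Lambda_N$ occupies the degrees $j,\dots,j+N$. Put

$$V^+=\bigoplus_{j\ge0}H_j\otimes\Lambda_N,\qquad V^-=\bigoplus_{j+N\le4}H_j\otimes\Lambda_N .$$

For $N\ge5$ these subspaces intersect trivially. Let $V^0$ be the sum of the remaining multiplets.

By (26a) and antisymmetry, the first bracket is $\Lambda_N$-bilinear. It vanishes on arguments of negative degree, so it vanishes whenever an argument lies in $V^0\oplus V^-$. By (26b), $\mathfrak h=\bigoplus_{j\ge0}H_j$ is closed under the bracket. Hence $V^+=\mathfrak h\otimes\Lambda_N$ as an algebra.

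The Jacobi identity also holds on $V_1\times V_1\times V_1$. Indeed, by (26a) and (I), the Jacobiator of three such vectors is annihilated by every $\theta^i$. It lies in $V^+$ and has degree $3<N$, so it is zero.

The mirror argument shows that the second bracket is supported on $V^-$ and has the mirror form there. The brackets include the action of the two curvatures, apart from the cases covered by (II) and its mirror image. Thus $f$ acts only on $V^+$, and $F$ acts only on $V^-$.

It remains to show that $U=0$. For $k=3$, (30) and (26b) give $\Xi_3=[\sigma W,W]$, which takes values in $V^+$. Its mirror image $P$ therefore takes values in $V^-$, so that $[P,W]=0$. The $WWW$ terms of (28) now give $\theta^iU=0$. The mirror equation gives $\sigma_iU=0$. Hence

$$U=(\sigma_1\theta^1+\theta^1\sigma_1)U=0 .$$

The system is therefore the direct sum stated in C. If the fields are those of the vector multiplets of [1], then $H=H_0$. The system is $S(H_0\otimes\Lambda_N)$, which by B is the system of [1] with gauge algebra $H_0$. $\square$

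## 7. Concluding remarks

The systems of [1] are not the only consistent couplings of the Dirac–Fierz equations, even in the self-dual case, since every non-negatively graded Lie superalgebra provides one. They become unique when one requires $N\ge5$ and the vector multiplet spectrum. Statement C also proves that within our class they have no non-self-dual counterpart, whatever further multiplets are added.

For $N\ge5$, a spectrum without spins above $\frac32$ forces $N=5$ and allows only the vector multiplet and its mirror image. The $N=5$ theory is then unique, as suggested in [1]. For smaller $N$ it is not. Take $\mathfrak h=\mathfrak g\ltimes R$, with any odd $\mathfrak g$-module $R$ in degree one. Then $S(\mathfrak h\otimes\Lambda_4)$ is supersymmetric, has a spin $\frac32$ field in the representation $R$, and has no spin two field.

Statement A also shows how much survives without self-duality. By (II), fields of spin at least $\frac32$ with dotted indices must be neutral under $\kappa(V_4)$, which is Fierz's obstruction. By (II), (IIId) and equivariance,

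$$[\kappa(V_4)V_p,V_q]=0\qquad\text{for}\quad p,q\ge1,\ \ p+q\ge6 .$$

So the components of the fields which lie in the image of this gauge action cannot enter the current of any dotted field of spin two or more.

Spin $\frac32$ does occur. Take $V_0=V_1=V_3=V_4=\mathfrak g$ and $\kappa=\bar\kappa=1$, with $V_1$ and $V_3$ odd. Let $[\lambda,\chi]$ and $[\chi,\lambda]'$ be given by the Lie bracket, with the relative sign fixed by (V). Add one neutral odd field in $V_5$, with $[\lambda,g]$ given by an invariant scalar product. The only remaining condition is the Jacobi identity on $V_1\times V_1\times V_3$, which follows from the total antisymmetry of the structure constants. This is ordinary $N=1$ super Yang–Mills theory, with its supercurrent as the source of a Dirac–Fierz field.

Our results concern formal power series solutions on flat space, and say nothing about dimensionful couplings or further gauge invariances. In particular, they do not cover the arbitrarily extended self-dual supergravities mentioned in [1]. There the twist rule allows more terms, and the corresponding classification remains open.
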